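\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\pp}{\mathfrak{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
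\newcommand{\cF}{\mathcal{F}}

\title[THH of Finite Algebras of Finite Global Dimension]{Topological Hochschild Homology of Finite Algebras of Finite Global Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We calculate the topological Hochschild homology spectrum of a module-finite algebra of finite global dimension over a Dedekind domain, under a separability condition which always holds over number rings. This extends the calculation by Chan and Lindenstrauss of the groups $\THH_*$ for maximal orders in simple $\Q$-algebras. For orders in central simple algebras we show that the separability condition is necessary. Over a number ring our splitting respects the circle action, but in general not the cyclotomic structure. We classify the cyclotomic spectra of these orders: they record the centers of the residue algebras and the $p$-primary part of the Hasse invariant at each prime above $p$, and nothing more.
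\end{abstract}

\maketitle

\section{Introduction}

In what follows $V$ is a Dedekind domain, not a field, with field of fractions $C$, and $U$ is a $V$-algebra which is finitely generated as a $V$-module. We determine the spectrum $\THH(U)$ when $U$ has finite global dimension.

This spectrum has three layers of structure. It is a module over $\THH(V)$, it carries an action of the circle group $\TT$, and it has Frobenius maps which make it a cyclotomic spectrum \cite{NS}. Topological cyclic homology, and hence the approximation to algebraic K-theory, is built from the last two. When $U$ is a maximal order in a simple $\Q$-algebra $B$ and $V$ is its center, Chan and Lindenstrauss \cite{CL} found the homotopy groups, building on Larsen's calculation \cite{L95} of Hochschild homology. Their main theorem amounts to an isomorphism of graded $V$-modules
\begin{equation}\label{CL}
\THH_*(U)\cong \THH_*(V)\oplus\bigoplus_{\pp}\THH_*(k_\pp)^{\oplus e_\pp-1}.
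\end{equation}
Here $\pp$ runs over the nonzero primes of $V$, $k_\pp=V/\pp$, and $e_\pp$ is the index of $B$ at $\pp$. We show that a formula of this kind needs neither maximal orders nor number fields, and we find out which of the three layers it respects.

For a finite-dimensional algebra $R$ write $R_\sss$ for its quotient by the radical. Put $B=U\otimes_VC$ and $\bar U_\pp=(U/\pp U)_\sss$, and let $Z_\pp(U)$ be the center of $\bar U_\pp$. We call $U$ \emph{residually separable} if $B_\sss$ is separable over $C$ and every $\bar U_\pp$ is separable over $k_\pp$. This is automatic if these fields are perfect, for instance if $V$ is a number ring. Let $\tilde V$ be the integral closure of $V$ in the center of $B_\sss$, and set
\[
m_\pp=\dim_{k_\pp}Z_\pp(U)-\dim_{k_\pp}Z_\pp(\tilde V).
\]
The main theorem is the following.

\medskip\noindent\textbf{Theorem \ref{main}.}
\emph{Suppose that $U$ has finite global dimension and is residually separable. Then the $m_\pp$ are nonnegative, almost all of them vanish, and there is an equivalence of $\THH(V)$-modules
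\[
\THH(U)\simeq\THH(\tilde V)\oplus\bigoplus_\pp\THH(k_\pp)^{\oplus m_\pp}.
\]
If $V$ is a number ring, the equivalence can be chosen $\TT$-equivariant.}

\medskip
The algebra $U$ may have torsion, and $B$ need not be semisimple. In the situation of (\ref{CL}) we have $\tilde V=V$ and $[Z_\pp(U):k_\pp]=e_\pp$, so we recover that formula, now also for $\TC^-$ and $\mathrm{TP}$. To make the answer explicit over $\Z$, we use B\"okstedt's calculation $\THH_*(\F_p)=\F_p[u]$, $|u|=2$, from \cite{Bo}, together with

\medskip\noindent\textbf{Theorem 1.1 of \cite{LM00}.}
\emph{For a number ring $\mathcal O$ with different $\mathscr D$ and for $a>0$, one has $\THH_{2a-1}(\mathcal O)\cong\mathscr D^{-1}/a\mathcal O$ and $\THH_{2a}(\mathcal O)=0$.}

\medskip\noindent
Taking $V=\Z$, we get that \emph{every} ring $U$ of finite global dimension with finitely generated additive group satisfies
\[
\THH_*(U)\cong
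\begin{cases}
\tilde V\oplus\bigoplus_p\F_p^{\oplus m_p}&*=0\\
\mathscr D_{\tilde V}^{-1}/a\tilde V&*=2a-1>0\\
\bigoplus_p\F_p^{\oplus m_p}&*=2a>0.
\end{cases}
\]

One might hope for the formula over all Dedekind domains without any separability condition. This is false. For an order of finite global dimension in a central simple $C$-algebra, the formula holds \emph{if and only if} the order is residually separable (Theorem \ref{sharp}). One might also hope for a cyclotomic splitting. This is false as well, and over number rings we can say precisely what the Frobenius maps detect.

\medskip\noindent\textbf{Theorem \ref{cyclotomic}.}
\emph{Let $V$ be a number ring, and let $U$, $U'$ be orders of finite global dimension in central simple $C$-algebras $B$, $B'$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\THH(U)\simeq\THH(U')$ as cyclotomic $\THH(V)$-modules.
\item[(b)] Some equivalence of cyclotomic spectra $\THH(U)\to\THH(U')$ is $V$-linear on $\pi_0$.
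\item[(c)] For all $p$ and all $\pp\mid p$, the $k_\pp$-algebras $Z_\pp(U)$ and $Z_\pp(U')$ are isomorphic, and $\inv_\pp B-\inv_\pp B'\in\Q/\Z$ has order prime to $p$.
\end{enumerate}
Moreover, $\THH(V)$ is a retract of $\THH(U)$ in cyclotomic spectra if and only if $p\nmid e_\pp$ for all $p$ and all $\pp\mid p$.}

\medskip
For $V=\Z$ this classifies the cyclotomic spectra with no further structure. For example, let $U$ be a maximal order in the division algebra over $\Q$ with invariants $1/3$ at $3$ and $2/3$ at $2$. Then $\THH(U)$ and $\THH(U^\op)$ are equivalent as spectra with $\TT$-action, but not as cyclotomic spectra.

The closest work since \cite{CL} is that of Hesselholt, Larsen and Lindenstrauss \cite{HLL}. For the maximal order $A$ in a central division algebra $D$ over a local field $K$ with valuation ring $S$, they construct a $p$-complete cyclotomic equivalence between the logarithmic spectra $\THH(A|D)$ and $\THH(S|K)$. They also show (for $p$ odd) that when $p$ divides the index, the index times such an equivalence cannot be the transfer. We borrow their use of regularity after unramified base change and of a generator of reduced trace one. Matsukawa \cite{Ma} proves that $\tau_{\geq1}K(D)\simeq\tau_{\geq1}K(K)$. These invariants therefore do not see the Hasse invariant, whereas $\THH(A)$ sees its $p$-primary part. The case $B=0$ of Theorem \ref{main} is the $\THH$ version of a theorem of Keller \cite{Ke}, which Tabuada and Van den Bergh \cite{TV} extended to all additive invariants. We follow \cite{TV} in computing with Grothendieck groups of bimodules and in inverting the index of a Brauer class. For Azumaya algebras see \cite{CW,TV,LZ}, and for semiorthogonal decompositions of hereditary orders on curves see \cite{Ba}.

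We begin in Section \ref{setup} with a split Mayer--Vietoris sequence comparing $U$ to a maximal order. It reduces Theorem \ref{main} to inverting a $2\times2$ block matrix over a strictly henselian ring, which is done in Section \ref{strict}. Section \ref{padic} constructs cyclotomic equivalences over $p$-adic rings. Section \ref{hasse} extracts the Hasse invariant from the map $\TC\to L_{K(1)}\TC$, and Section \ref{final} passes from local to global statements.

\section{Basic set-up and a Mayer--Vietoris sequence}\label{setup}

We call a $V$-algebra \emph{regular} if it is finitely generated as a $V$-module and has finite global dimension. For regular $U$ and $U'$, the $V$-linear exact functors $\Perf(U)\to\Perf(U')$ correspond to the modules over $U'\otimes^{L}_VU^\op$ which are perfect over $U'$. By regularity these are the modules with finitely generated total homology. Postnikov towers identify their Grothendieck group with
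\[
\M_V(U,U')=G_0(U'\otimes_VU^\op),
\]
the Grothendieck group of finitely generated $V$-central bimodules. These groups are the morphisms of an additive category $\M_V$, a full subcategory of Tabuada's category of noncommutative motives \cite{Ta}. Composition is the alternating sum of Tor groups, direct sum is the product of algebras, and Morita equivalences are isomorphisms. A homomorphism $\phi:U\to U'$ gives morphisms $\phi^*:U\to U'$ and $\phi_*:U'\to U$, by extension and restriction of scalars.

The functor $\THH$, with values in cyclotomic spectra, is symmetric monoidal and is additive on cofiber sequences of exact functors \cite{BM,BGT,NS}. It therefore defines an additive functor from $\M_V$ to the homotopy category of cyclotomic $\THH(V)$-modules. For a flat commutative $V$-algebra $T$ we write $U_T=U\otimes_VT$. There is an equivalence
\begin{equation}\label{basechange}
\THH(U)\otimes_{\THH(V)}T\simeq\HH(U_T/T),
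\end{equation}
natural for $V$-linear functors. Hochschild homology is always derived.

\begin{lem}\label{regular}
Let $T$ be a flat $V$-algebra which is a complete discrete valuation ring with maximal ideal $\pp T$, and whose residue field $k$ is separable algebraic over $k_\pp$. If $U$ is regular, then $U_T$ is regular, of no larger global dimension, and its quotient by the radical is $\bar U_\pp\otimes_{k_\pp}k$.
\end{lem}

\begin{proof}
Separable field extensions preserve semisimplicity, which gives the last claim. The global dimension of a finite $T$-algebra is the projective dimension of its quotient by the radical. Now tensor a projective resolution of $\bar U_\pp$ with $T$.
\end{proof}

Fix $0\neq a\in V$. For regular $U$ let $\bar U$ be the quotient of $U/aU$ by its radical. The quotient map gives morphisms
\[
\kappa_U:U\to\bar U,\qquad\iota_U:\bar U\to U
\]
in $\M_V$. For any object $X$, Quillen's localization and d\'evissage theorems \cite{Q} give an exact sequence
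\begin{equation}\label{loc}
G_1(U\otimes X^\op[\tfrac1a])\to\M_V(X,\bar U)\xrightarrow{\iota_U}\M_V(X,U)\to G_0(U\otimes X^\op[\tfrac1a])\to0.
\end{equation}
If $aX=0$, d\'evissage shows that composition with $\iota_U$ and with $\kappa_U$ gives bijections
\begin{equation}\label{dev}
\M_V(X,\bar U)\cong\M_V(X,U),\qquad\M_V(\bar U,X)\cong\M_V(U,X).
\end{equation}

\begin{prop}\label{MV}
Let $\phi:U\to\Omega$ be a homomorphism of regular $V$-algebras such that $\phi[1/a]$ is surjective with nilpotent kernel. There is a morphism $\delta:\bar\Omega\to\bar U$ with $\iota_U\delta=\phi_*\iota_\Omega$, and the sequence
\[
0\to\bar\Omega\xrightarrow{\ (\delta,-\iota_\Omega)\ }\bar U\oplus\Omega\xrightarrow{\ (\iota_U,\phi_*)\ }U\to0
\]
is split exact in $\M_V$.
\end{prop}

\begin{proof}
Let $J$ be the kernel of $U\to\bar U$, and put $\delta=\sum_i[J^i\bar\Omega/J^{i+1}\bar\Omega]$. Restriction along $\phi$ maps the sequence (\ref{loc}) for $\Omega$ to the one for $U$. On the second term it is composition with $\delta$, because $\bar\Omega$ is semisimple and so $(J^i\bar\Omega/J^{i+1}\bar\Omega)\otimes_{\bar\Omega}M=J^iM/J^{i+1}M$. On the first and fourth terms it is an isomorphism, by d\'evissage. Call the two maps in the statement $\alpha$ and $\beta$. A diagram chase shows that
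\[
\M_V(X,\bar\Omega)\xrightarrow{\alpha}\M_V(X,\bar U\oplus\Omega)\xrightarrow{\beta}\M_V(X,U)\to0
\]
is exact for every $X$. Taking $X=U$ we find $s$ with $\beta s=1$. Taking $X=\bar U\oplus\Omega$ we find $r$ with $\alpha r=1-s\beta$. Then $\alpha(1-r\alpha)=0$. By (\ref{dev}), composition with $\alpha$ is injective for $X=\bar\Omega$, so $r\alpha=1$.
\end{proof}

\section{The calculation of $\HH(\Lambda/T)$ for $\Lambda$ regular over a strictly henselian ring $T$}\label{strict}

Let $T$ be a complete discrete valuation ring with field of fractions $E$ and separably closed residue field $k$. We take $a$ to be a uniformizer and write $h(-)=\HH(-/T)$. Let $\Lambda$ be a regular, residually separable $T$-algebra. Then $\bar\Lambda$ is a product of matrix algebras over $k$, say $z$ of them, so $\bar\Lambda\cong k^z$ in $\M_T$. Note that $\M_T(k,k)=\Z$.

Let $\Omega_0$ be any maximal order in $(\Lambda\otimes_TE)_\sss$ containing the image of $\Lambda$. Such orders exist and are hereditary \cite[Sections 10, 21]{Re}.

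\begin{thm}\label{structure}
The order $\Omega_0$ is isomorphic to $\End_{\tilde T}(L)$, where $\tilde T=T_1\times\dots\times T_t$ is a product of discrete valuation rings with residue field $k$ and $L$ is a faithful finitely generated projective $\tilde T$-module. The morphisms $\kappa=\kappa_{\tilde T}$ and $\iota=\iota_{\tilde T}$ satisfy $\kappa\iota=0$. We have $m=z-t\geq0$, and there are isomorphisms in $\M_T$
\[
\bar\Lambda\cong k^t\oplus k^m,\qquad\Lambda\cong\tilde T\oplus k^m,
\]
under which $\iota_\Lambda=\iota\oplus1$ and the inclusion of $\tilde T$ is the class $\rho$ of the bimodule $L$.
\end{thm}

\begin{proof}
By \cite[Section 17]{Re}, $\Omega_0$ is a product of matrix algebras over maximal orders $\Delta_1,\dots,\Delta_t$ in division algebras. Put $\Delta=\prod\Delta_j$. Let $J_j$ be the radical of $\Delta_j$, which is generated by a uniformizer. The residue ring $k_j=\Delta_j/J_j$ is a finite-dimensional division algebra over $k$, hence a purely inseparable field extension. So $k_j\otimes_kk_j$ is local with residue field $k_j$, and dimension over $k_j$ identifies $\M_T(k_j,k_j)$ with $\Z$. In particular
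\[
\kappa_{\Delta_j}\iota_{\Delta_j}=[\Delta_j/J_j]-[J_j/J_j^2]=0.
\]

Apply Proposition \ref{MV} to $\Lambda\to\Omega_0$, and replace $\Omega_0$ by the Morita equivalent $\Delta$. The map $(\delta,-\iota_\Delta)$ has a retraction. By (\ref{dev}) its component $\Delta\to\bar\Delta$ factors through $\kappa_\Delta$, so that component kills $\iota_\Delta$. Hence $\delta:\bar\Delta\to\bar\Lambda$ is split injective by itself, and each $k_j$ is a retract of $k^z$. But every composite $k_j\to k\to k_j$ is a multiple of $[k_j\otimes_kk_j]=[k_j:k]$. It follows that $k_j=k$. By Nakayama's lemma $\Delta_j$ is then generated over $T$ by a uniformizer, so it is a commutative ring $T_j$.

Now $\delta:k^t\to k^z$ is a split injective integer matrix. Choose a complement $k^m$ to its image. The split exact sequence of Proposition \ref{MV} gives the remaining assertions.
\end{proof}

The map $\iota$ vanishes on $\HH_0$, since its source is torsion and its target is torsion-free. If $\Lambda$ is an order in a semisimple algebra, the reduced trace over the center satisfies $\Trd\circ\rho=1$ on $\HH_0(\tilde T)=\tilde T$. This gives:

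\begin{cor}\label{HH0}
The image of $\iota_\Lambda:\HH_0(\bar\Lambda)\to\HH_0(\Lambda)$ is a $k$-vector space of dimension $m$. If $\Lambda$ is an order in a semisimple algebra, then $\Trd:\HH_0(\Lambda)\to\tilde T$ is surjective and its kernel is this image.
\end{cor}

The decomposition in Theorem \ref{structure} involves choices which need not descend to $V$. The next proposition replaces them by choices of elements of $\HH_0$, which can be made over $V$.

Let $\Omega$ be a hereditary order in $(\Lambda\otimes_TE)_\sss$ containing $\tilde T$ and the image of $\Lambda$. Let $\phi:\Lambda\to\Omega$ be the resulting map, and choose $\Omega_0\supseteq\Omega$. Then $\Omega$ is a product of hereditary orders in matrix algebras over the fraction fields of the $T_j$. So $\bar\Omega$ is a product of matrix algebras over $k$ \cite[Theorem 39.14]{Re}, and the results above apply to $\Omega$ as well.

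\begin{prop}\label{matrix}
Let $y\in\HH_0(\Omega)$ satisfy $\Trd(y)=1$. Let $w_1,\dots,w_m\in\HH_0(\bar\Lambda)$ map to a basis of the image of $\iota_\Lambda$. Multiplication by these elements gives maps $y:h(\tilde T)\to h(\Omega)$ and $w:h(k)^{m}\to h(\bar\Lambda)$, and
\[
(\phi_*y,\ \iota_\Lambda w):h(\tilde T)\oplus h(k)^m\to h(\Lambda)
\]
is an equivalence.
\end{prop}

\begin{proof}
Maps between finite free $h(k)$-modules are given by matrices over $\pi_0h(k)=k$. In the coordinates of Theorem \ref{structure} write $w=(w',w'')$. Since $\iota$ vanishes on $\HH_0$, the $m\times m$ matrix $w''$ is invertible.

The class $y-[L]\in\HH_0(\Omega)$ has reduced trace zero. By Corollary \ref{HH0} it equals $\iota_\Omega(x)$ for some $x\in\HH_0(\bar\Omega)$. The map $\iota_\Omega$ is $h(\tilde T)$-linear, and $h(\tilde T)$ acts on $h(\bar\Omega)$ through $\kappa$. So multiplication by $y-[L]$ is the composite
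\[
h(\tilde T)\xrightarrow{\kappa}h(k^t)\xrightarrow{x}h(\bar\Omega)\xrightarrow{\iota_\Omega}h(\Omega).
\]
We have $\phi_*[L]=\rho$, and $\phi_*\iota_\Omega=\iota_\Lambda\delta$ for an integer matrix $\delta$. Therefore $\phi_*y=\rho+\iota_\Lambda\theta\kappa$ for some matrix $\theta=(\theta',\theta'')$ over $k$. The map in question is thus the endomorphism
\[
\begin{pmatrix}1+\iota\theta'\kappa&\iota w'\\ \theta''\kappa&w''\end{pmatrix}
\]
of $h(\tilde T)\oplus h(k)^m$. The Schur complement of $w''$ is $1+\nu$, where
\[
\nu=\iota\bigl(\theta'-w'(w'')^{-1}\theta''\bigr)\kappa.
\]
Since $\kappa\iota=0$ we have $\nu^2=0$, so the matrix is invertible.
\end{proof}

\section{The calculation of $\THH(A)^\wedge_p$ for $A$ a regular order over a $p$-adic ring}\label{padic}

Let $S$ be the valuation ring of a finite extension $K$ of $\Q_p$, with residue field $k$. For an order $A$ in a central simple $K$-algebra we have $\pi_0\THH(A)^\wedge_p=\HH_0(A)$. Write $Z(A)$ for the center of $\bar A$.

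\begin{thm}\label{localcyc}
Let $A$, $A'$ be regular orders in central simple $K$-algebras $D$, $D'$ such that $\inv D-\inv D'$ has order prime to $p$.
\begin{enumerate}
\item If $Z(A)\cong Z(A')$ over $k$, there is an equivalence of cyclotomic $\THH(S)$-modules $\THH(A)^\wedge_p\to\THH(A')^\wedge_p$ which preserves the reduced trace on $\pi_0$.
\item If $A'=S$, then $\THH(S)^\wedge_p$ is a retract of $\THH(A)^\wedge_p$ as a cyclotomic $\THH(S)$-module, by maps which preserve the reduced trace.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{loc}) the morphism groups of $\M_S$ are finitely generated. So the idempotent completion of $\M_S\otimes\Z_p$ is a Krull--Schmidt category, and we work in it. The functor $\THH(-)^\wedge_p$ extends $\Z_p$-linearly to $\M_S\otimes\Z_p$.

Define the degree of a morphism $f:A\to A'$ by $\Trd\circ\HH_0(f)=\deg(f)\,\Trd$. The group $G_0(D'\otimes_KD^\op)\cong\Z$ is generated by the simple bimodule. Over a splitting field this bimodule becomes $n$ copies of a Morita equivalence, where $n$ is the index of $D'\otimes_KD^\op$. So its degree is $n$, which is the order of $\inv D-\inv D'$. By (\ref{loc}), the degree is therefore a surjection $\M_S(A,A')\otimes\Z_p\to\Z_p$ whose kernel consists of the morphisms factoring through $\bar A'$. Degrees multiply under composition.

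Decompose $A$ into indecomposable objects. Exactly one of the corresponding idempotents has degree $1$, and the others have degree $0$. Thus $A=A_0\oplus X$, where $\End(A_0)$ is local and $X$ is a retract of $\bar A$. Likewise $A'=A_0'\oplus X'$. Choose morphisms $A\to A'$ and $A'\to A$ of degree $1$. Their components $f:A_0\to A_0'$ and $g:A_0'\to A_0$ also have degree $1$. Then $1-gf$ and $1-fg$ lie in proper ideals of local rings, so $f$ is an isomorphism. If $A'=S$ then $A_0'=S$, because $\End(S)=\Z_p$. This proves (2).

For (1) it remains to show that $X\cong X'$. Let $T/S$ be a finite unramified extension with group $H$ whose residue field $k_T$ splits $Z(A)$. The functor $F=\M_S(T,-)\otimes\Z_p$ takes values in finitely generated $\Z_p[H]$-modules. By Lemma \ref{regular}, $F(A)=K_0(A_T)\otimes\Z_p$, which is the permutation module on $\Hom_k(Z(A),k_T)$. So $F(A)\cong F(A')$. We may cancel $F(A_0)\cong F(A_0')$ by the Krull--Schmidt theorem, and we get $F(X)\cong F(X')$.

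For fields $k_1,k_2$ between $k$ and $k_T$, the group $\M_S(k_1,k_2)=K_0(k_2\otimes_kk_1)$ has a basis indexed by the $H$-orbits in $\Hom_k(k_1,k_T)\times\Hom_k(k_2,k_T)$. The functor $F$ takes it to the usual basis of the equivariant maps between the two permutation modules. So $F$ is fully faithful on retracts of sums of such fields. The objects $X$ and $X'$ are of this kind, so $X\cong X'$. Adding this isomorphism to $f$ gives an isomorphism $A\to A'$ of degree $1$.
\end{proof}

If we only ask for compatibility with the circle action, the Hasse invariant is no obstruction.

\begin{lem}\label{fixed}
If $A$ is a maximal order in a central simple $K$-algebra, some class in $\pi_0(\THH(A)^\wedge_p)^{h\TT}$ maps to a class of reduced trace $1$ in $\HH_0(A)$.
\end{lem}

\begin{proof}
By Morita invariance we may assume that $A$ lies in a division algebra. Then $A$ contains a root of unity $\zeta$, of order prime to $p$, which maps to a generator of $\bar A^\times$, and $K(\zeta)$ is an unramified maximal subfield \cite[Section 14]{Re}. On $\Z_p[\zeta]$ the reduced trace is the trace down to the maximal unramified subring of $S$, so it takes the value $1$.

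The spectrum $\THH(\Sph[\langle\zeta\rangle])$ is the suspension spectrum of the free loop space of $B\langle\zeta\rangle$. Each component of this space has the mod $p$ homology of a point. So the $p$-completion is a sum of $p$-complete spheres with trivial $\TT$-action, and all of its $\pi_0$ lifts to the homotopy fixed points. The image of this $\pi_0$ in $\HH_0(A)$ is the image of $\Z_p[\zeta]$.
\end{proof}

\section{Identifying the Hasse Invariant}\label{hasse}

Now let $V$ be a number ring and $U$ a regular order in a central simple $C$-algebra $B$, and fix a prime $p$. By Corollary \ref{HH0} and flat base change, $\Trd$ identifies $\HH_0(U)$ modulo torsion with $V$.

Let $W=W(\F_q)$ and $G=\Gal(\F_q/\F_p)$, where $q$ is a power of $p$, and write
\[
V\otimes_\Z W=\prod_{s\in\Sigma}T_s,\qquad\Gamma=U\otimes_\Z W=\prod_{s\in\Sigma}\Lambda_s.
\]
Each $T_s$ is a finite unramified extension of $V^\wedge_\pp$ for some $\pp\mid p$. Its Galois group is the stabilizer $H_s\subseteq G$ of $s$. Let $E_s$ be its field of fractions, $v_s$ its valuation and $\pi_s$ a uniformizer. We choose $\F_q$ so large that every $T_s$ has residue field $\F_q$, every $E_s$ splits $B$, and every $\bar\Lambda_s$ is a product of matrix algebras over $\F_q$. When two orders are compared, we use the same $q$ for both.

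The algebra $\Gamma$ is regular by Lemma \ref{regular}. We have $K_0(\Gamma[1/p])=\Z[\Sigma]$ and $K_1(\Gamma[1/p])=\prod E_s^\times$. If $L$ is a $\Lambda_s$-lattice in the simple $\Lambda_s[1/p]$-module, the boundary map of the localization sequence sends $x\in E_s^\times$ to $v_s(x)[L/\pi_sL]$. So we get an exact sequence of $G$-modules
\begin{equation}\label{twoext}
0\to\Z[\Sigma]\to K_0(\bar\Gamma)\to K_0(\Gamma)\to\Z[\Sigma]\to0.
\end{equation}
Its summand at $s$ is an exact sequence of $H_s$-modules with $\Z$ at both ends. It defines a class
\[
c_s\in H^2(H_s,\Z)=\Hom(H_s,\Q/\Z).
\]

\begin{lem}\label{class}
The value of $c_s$ on the Frobenius element of $H_s$ is $\pm\inv_\pp B$, with a sign that depends only on conventions.
\end{lem}

\begin{proof}
Restriction from a maximal order containing $U$ gives a map between the sequences (\ref{twoext}) which is the identity at both ends. So we may assume that $U$ is maximal. Then $\Lambda=\Lambda_s$ is a hereditary order in $\End_{E_s}(Y)$ for a vector space $Y$. By \cite[Section 39]{Re}, the $\Lambda$-lattices in $Y$ form a descending chain $(L_i)_{i\in\Z}$ with $L_{i+e}=\pi_sL_i$ for some $e$. The classes $[L_i]$ and $[L_i/L_{i+1}]$, for $i\in\Z/e$, are bases of $K_0(\Lambda)$ and $K_0(\bar\Lambda)$. Our sequence is thus the standard one,
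\[
0\to\Z\xrightarrow{N}\Z[\Z/e]\xrightarrow{1-\tau}\Z[\Z/e]\to\Z\to0,
\]
where $\tau$ raises $i$ by one and $N=\sum_i\tau^i$. Up to sign, its class in $H^2(\Z/e,\Z)$ is the character $\tau\mapsto1/e$.

By the Skolem--Noether theorem, each $g\in H_s$ acts on $\Lambda$ as conjugation by a $g$-semilinear automorphism $\psi_g$ of $Y$. We have $\psi_g\psi_{g'}=b(g,g')\psi_{gg'}$, where $b$ is an $E_s^\times$-valued cocycle representing the local Brauer class of $B$, up to sign. The map $\psi_g$ permutes the lattices and preserves inclusions, so $\psi_gL_i=L_{i+n(g)}$ for an integer $n(g)$. Thus $g$ acts on the sequence as $\tau^{n(g)}$, and $c_s$ is, up to sign, the character $g\mapsto n(g)/e$. Finally,
\[
n(g)+n(g')-n(gg')=e\,v_s(b(g,g')).
\]
So this character corresponds to $v_s(b)\in H^2(H_s,\Z)$. Its value on Frobenius is by definition the Hasse invariant of $b$ \cite[Chapter XIII]{Se}.
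\end{proof}

We next recover the $p$-completion of (\ref{twoext}) from the cyclotomic spectrum $\THH(U)$. For a connective cyclotomic spectrum $X$, put
\[
\cK(X)=\tau_{\geq0}\TC(X\otimes\THH(W))^\wedge_p,\qquad\cL(X)=L_{K(1)}\cK(X),
\]
and let $\cF(X)$ be the fiber of $\cK(X)\to\cL(X)$. Let $Q_1(X)$ be the cokernel of this map on $\pi_1$, and $Q_0(X)$ its image on $\pi_0$. Then
\begin{equation}\label{natural}
0\to Q_1(X)\to\pi_0\cF(X)\to\pi_0\cK(X)\to Q_0(X)\to0
\end{equation}
is an exact sequence of $\Z_p[G]$-modules, natural for all maps of cyclotomic spectra. We will use the following four results.
\begin{enumerate}
\item[(i)] For a connective ring spectrum $R$, the cofiber of $K(R)\to\TC(R)$ depends only on $\pi_0R$ \cite{DGM}.
\item[(ii)] For a finite $W$-algebra $R$, the trace induces $K(R)^\wedge_p\simeq\tau_{\geq0}\TC(R)^\wedge_p$ \cite{HM97}.
\item[(iii)] For an $E_1$-algebra $R$ over $\Z$, the map $L_{K(1)}K(R)\to L_{K(1)}K(R[1/p])$ is an equivalence \cite[Theorem 1.1]{BCM}.
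\item[(iv)] For a finite extension $E$ of $\Q_p$, the map $K(E)^\wedge_p\to L_{K(1)}K(E)$ is bijective on $\pi_1$ and injective on $\pi_0$.
\end{enumerate}
The last follows from Kummer theory and Thomason's descent spectral sequence $H^i(E,\Z_p(j))\Rightarrow\pi_{2j-i}L_{K(1)}K(E)$, since $E$ has cohomological dimension $2$; see \cite{Th}, and \cite{CM} for a version including $p=2$.

By (ii) and (iii), $\cL(X)$ is naturally a module over $L_{K(1)}K(W[1/p])$. So the class of $p$ in $K_1(W[1/p])$ gives a natural map
\[
\{p\}:Q_0(X)\to Q_1(X).
\]
There is also a natural map $\mathrm{tr}$ from $\pi_0\cK(X)$ to $\pi_0(X\otimes\THH(W))^\wedge_p$. The target is $\pi_0X\otimes_\Z W$ if $\pi_0X$ is finitely generated.

\begin{prop}\label{recover}
For $X=\THH(U)$, the sequence (\ref{natural}) is (\ref{twoext}) tensored with $\Z_p$. The map $\{p\}$ sends $s$ to $v_s(p)s$. The composite $\Trd\circ\mathrm{tr}$ factors through $Q_0=\Z_p[\Sigma]$, and embeds it in $V\otimes_\Z W$ by sending $s$ to the idempotent of $T_s$.
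\end{prop}

\begin{proof}
We have $X\otimes\THH(W)=\THH(R)$, where $R=U\otimes_\Sph W$. This is a connective $W$-algebra with $\pi_0R=\Gamma$ and $R[1/p]=\Gamma[1/p]$. By (i) and (ii), $\cK(X)=K(R)^\wedge_p$. The map $K(R)^\wedge_p\to K(\Gamma)^\wedge_p$ is bijective on $\pi_0$ and $\pi_1$, and by (iii) it is a $K(1)$-local equivalence. By the five lemma we may therefore calculate (\ref{natural}) from the map
\[
K(\Gamma)^\wedge_p\to L_{K(1)}K(\Gamma)\simeq L_{K(1)}K(\Gamma[1/p]).
\]
It factors through $K(\Gamma[1/p])^\wedge_p$, and $\Gamma[1/p]$ is Morita equivalent to $\prod E_s$. Compare its long exact sequence with the localization sequence. By (iv) and the five lemma, $K_0(\bar\Gamma)\otimes\Z_p\to\pi_0\cF(X)$ is an isomorphism. This identifies the two sequences $G$-equivariantly.

The formula for $\{p\}$ is the formula for the boundary map given above, applied to $x=p$. The map $\mathrm{tr}$ is the Hattori--Stallings trace $K_0(\Gamma)\otimes\Z_p\to\HH_0(\Gamma)$. The last assertion holds because a rank one idempotent matrix has trace $1$.
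\end{proof}

\begin{thm}\label{detect}
Let $U'$ be a second regular order, in a central simple $C$-algebra $B'$, and let $\pp\mid p$.
\begin{enumerate}
\item If an equivalence of cyclotomic spectra $f:\THH(U)\to\THH(U')$ is $V$-linear on $\pi_0$, then $\inv_\pp B-\inv_\pp B'$ has order prime to $p$, and $Z_\pp(U)\cong Z_\pp(U')$ over $k_\pp$.
\item If $\THH(V)$ is a retract of $\THH(U)$ in cyclotomic spectra, then $p\nmid e_\pp$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) On $\pi_0$ modulo torsion, $f$ is multiplication by a unit of $V$. By the last assertion of Proposition \ref{recover}, $f$ acts diagonally on $Q_0$, say $f(s)=u_ss$ with $u_s\in\Z_p^\times$. It commutes with $\{p\}$, and $Q_1$ is torsion-free, so $f(s)=u_ss$ in $Q_1$ as well.

Fix $s$ above $\pp$. Since $f$ induces an isomorphism of the sequences (\ref{natural}), it matches their classes in $\mathrm{Ext}^2_{\Z_p[H_s]}(Q_0,Q_1)$. The $(s,s)$-component of this equality reads $u_sc_s=u_sc_s'$ in $H^2(H_s,\Z_p)=\Hom(H_s,\Q_p/\Z_p)$. By Lemma \ref{class}, the two Hasse invariants have the same $p$-primary part.

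The map $\mathrm{tr}:K_0(\Gamma')/p\to\HH_0(\Gamma')/p$ is injective, because the indecomposable projective modules map to an $\F_q$-basis of $\HH_0(\bar\Gamma')$. The traces respect the decompositions indexed by $\Sigma$, and so does $\pi_0f\otimes W$. Hence the isomorphism $K_0(\Gamma)\otimes\Z_p\to K_0(\Gamma')\otimes\Z_p$ is block diagonal modulo $p$. Its diagonal block at $s$ is therefore an isomorphism of $\Z_p[H_s]$-modules. The source and target of this block are the permutation modules on $\Hom_{k_\pp}(Z_\pp(U),\F_q)$ and $\Hom_{k_\pp}(Z_\pp(U'),\F_q)$. A finite set with an action of a cyclic group is determined by its permutation character. So the two $H_s$-sets are isomorphic, and by Galois theory so are the two algebras.

(2) A split injection $\THH(V)\to\THH(U)$ induces on $\pi_0$ modulo torsion a split injection of $V$ into itself, that is, an automorphism of the abelian group $V$. After tensoring with $W$, it maps the $\Z_p$-direct summand $\Z_p[\Sigma]$ into itself, and hence onto itself. So the map on $Q_0$ is an isomorphism. For $\THH(V)$ we have $\pi_0\cK=Q_0$. It follows that for $\THH(U)$ the map $\pi_0\cK\to Q_0$ has a $G$-equivariant section. Then $c_s$ vanishes in $H^2(H_s,\Z_p)$, so the order $e_\pp$ of $\inv_\pp B$ is prime to $p$.
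\end{proof}

\section{Combining the Local Results}\label{final}

We return to an arbitrary Dedekind domain $V$ and the notation of the introduction. For each $\pp$, let $T_\pp$ be the completion of a strict henselization of $V$ at $\pp$. The $T_\pp$ are jointly faithfully flat over $V$.

\begin{thm}\label{main}
Suppose that $U$ is regular and residually separable. Then the $m_\pp$ are nonnegative, almost all of them vanish, and there is an equivalence of $\THH(V)$-modules
\[
\Phi:\THH(\tilde V)\oplus\bigoplus_\pp\THH(k_\pp)^{\oplus m_\pp}\longrightarrow\THH(U).
\]
If $V$ is a number ring, $\Phi$ can be chosen $\TT$-equivariant.
\end{thm}

\begin{proof}
Choose a maximal order $\Omega$ in $B_\sss$ containing the image of $U$, and let $\phi:U\to\Omega$ be the resulting map. The center of $\Omega$ is $\tilde V$. At almost all primes $\Omega$ is Azumaya over $\tilde V$ and $\phi$ is surjective with nilpotent kernel, and there $m_\pp=0$.

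Let $T=T_\pp$. By Lemma \ref{regular}, the algebra $\Lambda=U_T$ satisfies the hypotheses of Section \ref{strict}, and $\Omega_T$ is hereditary. By the same lemma $\tilde V\otimes_VT$ is regular, so it is the ring $\tilde T$ of Theorem \ref{structure}. We also have $z=\dim Z_\pp(U)$ and $t=\dim Z_\pp(\tilde V)$, so $m_\pp=m\geq0$.

By Corollary \ref{HH0} and faithful flatness, $\Trd:\HH_0(\Omega)\to\tilde V$ is surjective, and the image of the transfer $\iota_\pp:\HH_0(\bar U_\pp)\to\HH_0(U)$ has dimension $m_\pp$ over $k_\pp$. Choose $y\in\HH_0(\Omega)$ with $\Trd(y)=1$, and choose $w_{\pp,j}\in\HH_0(\bar U_\pp)$ mapping to a basis of this image. Let $\Phi$ have the components
\begin{gather*}
\THH(\tilde V)\xrightarrow{\ y\ }\THH(\Omega)\xrightarrow{\ \phi_*\ }\THH(U),\\
\THH(k_\pp)\xrightarrow{\ w_{\pp,j}\ }\THH(\bar U_\pp)\xrightarrow{\ \iota_\pp\ }\THH(U).
\end{gather*}
The cofiber of $\Phi$ is a connective $\THH(V)$-module. If it were nonzero, its lowest homotopy group would survive base change along $\THH(V)\to T_\pp$ for some $\pp$. But by (\ref{basechange}) this base change of $\Phi$ is the equivalence of Proposition \ref{matrix}. So $\Phi$ is an equivalence, for every choice of $y$ and the $w_{\pp,j}$. We prove the last sentence of the theorem after the next lemma.
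\end{proof}

\begin{lem}\label{glue}
Let $V$ be a number ring, $U$ a regular order in a semisimple $C$-algebra, $X=\THH(U)$ and $\hat X=\prod_pX^\wedge_p$. Let $Y\to\hat X$ be a map either of spectra with $\TT$-action or of cyclotomic $\THH(V)$-modules, with $Y$ connective. If the composite
\[
\pi_0Y\to\pi_0\hat X\xrightarrow{\Trd}\tilde V\otimes\hat\Z
\]
lands in $\tilde V$, then the map lifts to $X$ in the same category.
\end{lem}

\begin{proof}
The Tate construction $(-)^{tC_p}$ commutes with products of connective spectra, so $X\to\hat X$ is a map of cyclotomic $\THH(V)$-modules. By the part of Theorem \ref{main} already proved and by \cite{Bo,LM00}, the groups $\pi_jX$ are finite for $j>0$. By Corollary \ref{HH0}, $\Trd:\pi_0X\to\tilde V$ is surjective with finite kernel. So the cofiber $N$ of $X\to\hat X$ is the Eilenberg--Mac Lane spectrum of the rational vector space $\tilde V\otimes(\hat\Z/\Z)$. All the spectra $N^{tC_p}$ vanish. Hence, in either category, a map from a connective object to $N$ is null as soon as it vanishes on $\pi_0$.
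\end{proof}

Recall also from \cite[Addendum 6.2]{HM97} that over a number ring
\begin{equation}\label{complete}
\THH(U)^\wedge_p\simeq\prod_{\pp\mid p}\THH(U^\wedge_\pp)^\wedge_p.
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $V$ be a number ring. The maps $\phi_*$ and $\iota_\pp$ are $\TT$-equivariant, so it suffices to choose $y$ and the $w_{\pp,j}$ in the image of the homotopy fixed points. The spectrum $\THH(\bar U_\pp)$ has homotopy only in even degrees. So its homotopy fixed point spectral sequence degenerates, and every $w_{\pp,j}$ lifts. Lemma \ref{fixed} and (\ref{complete}), applied to the simple factors of $\Omega$, give an equivariant map $\Sph\to\prod_p\THH(\Omega)^\wedge_p$ of reduced trace $1$. By Lemma \ref{glue} it lifts to $\THH(\Omega)$, and this provides $y$.
\end{proof}

\begin{thm}\label{cyclotomic}
Let $V$ be a number ring, and let $U$, $U'$ be regular orders in central simple $C$-algebras $B$, $B'$. The following are equivalent.
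\begin{enumerate}
\item[(a)] $\THH(U)\simeq\THH(U')$ as cyclotomic $\THH(V)$-modules.
\item[(b)] Some equivalence of cyclotomic spectra $\THH(U)\to\THH(U')$ is $V$-linear on $\pi_0$.
\item[(c)] For all $p$ and all $\pp\mid p$, we have $Z_\pp(U)\cong Z_\pp(U')$ over $k_\pp$, and $\inv_\pp B-\inv_\pp B'$ has order prime to $p$.
\end{enumerate}
Moreover, $\THH(V)$ is a retract of $\THH(U)$ in cyclotomic spectra if and only if $p\nmid e_\pp$ for all $p$ and all $\pp\mid p$.
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Theorem \ref{detect}(1). Assume (c). Theorem \ref{localcyc}(1) and (\ref{complete}) give an equivalence of cyclotomic $\THH(V)$-modules
\[
\prod_p\THH(U)^\wedge_p\to\prod_p\THH(U')^\wedge_p
\]
which preserves the reduced trace. By Lemma \ref{glue} it comes from a map $\THH(U)\to\THH(U')$. This map is an equivalence after completion at every prime, and both spectra have finitely generated homotopy groups. So it is an equivalence, which proves (a).

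The condition for a retract is necessary by Theorem \ref{detect}(2). If it holds, apply Lemma \ref{glue} in the same way to the maps of Theorem \ref{localcyc}(2). We get maps $\THH(V)\to\THH(U)\to\THH(V)$ whose composite is an equivalence.
\end{proof}

Finally we show that separability cannot be omitted from Theorem \ref{main}.

\begin{thm}\label{sharp}
Let $V$ be any Dedekind domain and $U$ a regular order in a central simple $C$-algebra. Suppose that, for some integers $n_\pp\geq0$, there is an isomorphism of graded $\THH_*(V)$-modules
\[
\THH_*(U)\cong\THH_*(V)\oplus\bigoplus_\pp\THH_*(k_\pp)^{\oplus n_\pp}.
\]
Then $U$ is residually separable.
\end{thm}

\begin{proof}
For a commutative ring, $\THH_1$ is the module of K\"ahler differentials over $\Z$. So $\THH_1(V)\to\THH_1(k_\pp)$ is onto, and the hypothesis implies that
\[
\THH_1(U)=\THH_1(V)\cdot\THH_0(U).
\]
Fix $\pp$ and let $k$ be a separable closure of $k_\pp$. The algebra $R=\bar U_\pp\otimes_{k_\pp}k$ is a product of matrix algebras over purely inseparable extensions $k_i$ of $k$. The natural map
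\[
\THH(U)\to\HH(R/k)\simeq\prod_i\HH(k_i/k)
\]
is $\TT$-equivariant and linear over $\THH(V)\to k$. It kills $\THH_1(V)\cdot\THH_0(U)$, so it vanishes on $\pi_1$. Its image on $\pi_0$ spans $\HH_0(R/k)$ over $k$. Therefore Connes' operator, which is $k$-linear, vanishes on $\HH_0(R/k)$. This operator is the product of the universal derivations $k_i\to\Omega^1_{k_i/k}$. So every $k_i$ equals $k$, and $\bar U_\pp$ is separable.
\end{proof}

\begin{rem}
Without separability, the $V$-module $\THH_0$ of a maximal order is not determined by $e_\pp$ and $\bar U_\pp$. Let $V=\F_p(\alpha,\beta)[t]_{(t)}$, and for $N\geq1$ let
\[
U_N=V\langle x,y\rangle/(x^p-\alpha,\ y^p-\beta,\ yx-xy-t^N).
\]
This algebra has the basis $x^iy^j$, $0\leq i,j<p$. Its generic fiber is a fiber of the Weyl algebra over its center, hence central simple of degree $p$. The quotient $U_N/t$ is the field $\F_p(\alpha^{1/p},\beta^{1/p})$, so $U_N$ is a maximal order in a division algebra. The commutators are spanned by $[y,x^iy^j]=it^Nx^{i-1}y^j$ and $[x^iy^j,x]=jt^Nx^iy^{j-1}$. Thus
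\[
\THH_0(U_N)\cong V\oplus(V/t^N)^{\oplus p^2-1}.
\]
We do not calculate $\THH$ of such maximal orders in general. Proposition \ref{MV} does reduce every regular $U$ with $B_\sss$ separable to the case of a maximal order $\Omega$, in the sense that $\THH(U)\oplus\THH(\bar\Omega)\simeq\THH(\Omega)\oplus\THH(\bar U)$ as cyclotomic $\THH(V)$-modules.
\end{rem}

\begin{thebibliography}{BCM}

\bibitem[Ba]{Ba} T. Baumann, \emph{Categorical absorption for hereditary orders}, arXiv:2505.15230.

\bibitem[BCM]{BCM} B. Bhatt, D. Clausen and A. Mathew, \emph{Remarks on $K(1)$-local $K$-theory}, Selecta Math. 26 (2020).

\bibitem[BGT]{BGT} A. Blumberg, D. Gepner and G. Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}, Adv. Math. 260 (2014).

\bibitem[BM]{BM} A. Blumberg and M. Mandell, \emph{Localization theorems in topological Hochschild homology and topological cyclic homology}, Geom. Topol. 16 (2012).

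\bibitem[Bo]{Bo} M. B\"okstedt, \emph{The topological Hochschild homology of $\Z$ and $\Z/p$}, preprint, Bielefeld, 1985.

\bibitem[CL]{CL} H. Y.-W. Chan and A. Lindenstrauss, \emph{Topological Hochschild homology of maximal orders in simple $\Q$-algebras}, arXiv:1505.06385.

\bibitem[CM]{CM} D. Clausen and A. Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. 225 (2021).

\bibitem[CW]{CW} G. Corti\~nas and C. Weibel, \emph{Homology of Azumaya algebras}, Proc. Amer. Math. Soc. 121 (1994).

\bibitem[DGM]{DGM} B. Dundas, T. Goodwillie and R. McCarthy, \emph{The local structure of algebraic K-theory}, Springer, 2013.

\bibitem[HLL]{HLL} L. Hesselholt, M. Larsen and A. Lindenstrauss, \emph{On the $K$-theory of division algebras over local fields}, Invent. Math. 219 (2020); arXiv:1807.00104.

\bibitem[HM]{HM97} L. Hesselholt and I. Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997).

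\bibitem[Ke]{Ke} B. Keller, \emph{Invariance and localization for cyclic homology of DG algebras}, J. Pure Appl. Algebra 123 (1998).

\bibitem[La]{L95} M. Larsen, \emph{Filtrations, mixed complexes, and cyclic homology in mixed characteristic}, K-Theory 9 (1995).

\bibitem[LM]{LM00} A. Lindenstrauss and I. Madsen, \emph{Topological Hochschild homology of number rings}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[LZ]{LZ} H. V. L\^e and A. Zuevsky, \emph{Azumaya descent and \'etale-local cyclotomic comparison: a noncommutative filtration}, arXiv:2610.02870.

\bibitem[Ma]{Ma} H. Matsukawa, \emph{Twisted $K$-theory and reduced norms over global and higher local fields}, arXiv:2611.29825.

\bibitem[NS]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[Q]{Q} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.

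\bibitem[Re]{Re} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem[Se]{Se} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem[Ta]{Ta} G. Tabuada, \emph{Invariants additifs de dg-cat\'egories}, Int. Math. Res. Not. (2005), no. 53.

\bibitem[Th]{Th} R. Thomason, \emph{Algebraic $K$-theory and \'etale cohomology}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

\bibitem[TV]{TV} G. Tabuada and M. Van den Bergh, \emph{Noncommutative motives of Azumaya algebras}, J. Inst. Math. Jussieu 14 (2015); arXiv:1307.7946.

\end{thebibliography}

\end{document}
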